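# A uniform Berry–Esseen theorem and the full phase diagram for near-integrated GARCH sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkes, Horváth and Kokoszka proved Gaussian limit theorems for the GARCH(1,1) volatility when $\alpha$ and $\gamma=\alpha+\beta-1$ tend to zero at restricted rates. We show that, if the innovations have six moments, the volatility at time $k$ is within Kolmogorov distance $C(k^{-1/2}+\alpha+\sqrt{\gamma_-})$ of an explicit diffusion. The bound is uniform in time, in all parameters and in the initial value. For Gaussian innovations, among others, it gives the exact order throughout the near-integrated region $\gamma\le0$. With four moments and no rate conditions, we find the limit laws of all near-integrated sequences. There are seven regimes. The volatility at time $n$ is asymptotically normal if and only if $\alpha^2=o(n^{-1}+\gamma_-)$.

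## 1. Introduction

Let $\varepsilon,\varepsilon_0,\varepsilon_1,\dots$ be i.i.d. with $E\varepsilon^2=1$. Put $\xi=\varepsilon^2-1$ and assume $0<E\xi^2<\infty$. For $\omega,\alpha,\beta>0$ and deterministic $\sigma_0^2\ge0$, let
$$y_k=\sigma_k\varepsilon_k,\qquad \sigma_k^2=\omega+\alpha y_{k-1}^2+\beta\sigma_{k-1}^2,\qquad \gamma=\alpha+\beta-1 .$$
A sequence of such models is *near-integrated* if $\alpha=\alpha_n\to0$ and $\gamma=\gamma_n\to0$.

We write $x_-=\max(-x,0)$. Throughout, $W$ is a Brownian motion, $G$ is standard normal, and $\Gamma_\kappa$ is gamma distributed with shape $\kappa$ and scale 1.

### 1.1 Known results

Berkes, Horváth and Kokoszka [1, Theorems 2.1–2.6] found Gaussian finite-dimensional limits for $\sigma^2_{\lfloor nt\rfloor}$. They deduced that the normalized returns are asymptotically independent copies of $\varepsilon$. Their hypotheses include $n\alpha\to\infty$, $n\alpha^2\to0$ and $n\gamma^2\to0$, and in addition:

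- for $\gamma<0$: $n|\gamma|\to\infty$, $|\gamma|^{3/2}=o(\alpha)$, $\alpha\sqrt n\log\log n\to0$ and $E|\varepsilon|^{4+\delta}<\infty$;
- for $\gamma=0$: $E|\varepsilon|^{4+\delta}<\infty$;
- for $\gamma>0$: $n\gamma\to\infty$, $\gamma=O(\alpha)$ and $\alpha\sqrt n\log\log n\to0$.

Tao [11] states an extension to slower rates. As stated in the arXiv version it cannot hold: for $\gamma=0$ it gives $\sigma_k^2$ the order $k^{k/2+1}$, whereas $E\sigma_k^2=\sigma_0^2+\omega k$.

Several other parts of the parameter space have been treated separately.

- **Diffusion scaling.** Nelson [10] obtained a diffusion limit when $n\alpha^2$ and $n\gamma$ converge.
- **The stationary law**, which is a perpetuity. Blanchet and Glynn [2] and Iksanov, Nikitin and Samoilenko [9] proved normal approximations for small discount rates, and [2] also gives Edgeworth expansions in that setting. Inverse gamma limits go back to Nelson [10] and Dufresne [5]. Boenkost and Kersting [3] proved a general inverse gamma limit theorem under a $(2+\delta)$-moment condition on the multiplier.
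- **Fixed noise.** Iksanov, Marynych and Nikitin [8] found limits for the logarithm of a perpetuity whose drift tends to zero. Hitczenko and Wesołowski [7] treated divergent perpetuities with fixed parameters.

Each of these results concerns one scaling, or the stationary law alone. I know of no error bound that is uniform across the scalings, and of no classification of all near-integrated sequences. This paper gives both.

### 1.2 The uniform bound

Define $\mu\in\mathbb R$ and $s>0$ by
$$\log(\beta+\alpha\varepsilon_{k-1}^2)=\mu+sZ_k,\qquad EZ_k=0,\quad EZ_k^2=1,$$
and let $c=\int_0^1e^{\mu r}dr$. Then $Y_k=c\sigma_k^2/\omega$ satisfies
$$Y_k=e^{\mu+sZ_k}Y_{k-1}+c,\qquad Y_0=v. \tag{1}$$
We compare $Y$ with the solution of $dV=(1+(\mu+s^2/2)V)\,dt+sV\,dW$, $V_0=v$. This solution is
$$V_t=A_tv+I_t,\qquad A_t=e^{\mu t+sW_t},\qquad I_t=A_t\int_0^tA_r^{-1}dr .$$
For $\mu<0$, its stationary law is that of $2/(s^2\Gamma_\kappa)$ with $\kappa=-2\mu/s^2$ (Dufresne's identity [5]). Set
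$$\delta_k=\sup_{v\ge0}\ \sup_z\,\bigl|P_v(Y_k\le z)-P_v(V_k\le z)\bigr|,$$
$$\tau_k=\min\{k,\ s^{-2},\ 1/\mu_-\},\qquad \Lambda(u)=E\bigl[Z^2\log(1+|Z|/\sqrt u)\bigr].$$

**Theorem 1.** There is an absolute constant $C$ such that, for all $\mu\in\mathbb R$, $s>0$, $k\ge1$ and all i.i.d. $Z_k$ with mean 0 and variance 1, the recursion (1) satisfies
$$\delta_k\le C\Lambda(\tau_k).$$
In particular, $\delta_k\le C\,E|Z|^3\,(k^{-1/2}+s+\sqrt{\mu_-})$. Moreover, for $0=k_0<k_1<\dots<k_d$,
$$\sup_{v,z_1,\dots,z_d}\bigl|P_v(Y_{k_j}\le z_j,\ j\le d)-P_v(V_{k_j}\le z_j,\ j\le d)\bigr|\le\sum_{j=1}^d\delta_{k_j-k_{j-1}}. \tag{2}$$

For the GARCH model put $\rho_k=k^{-1/2}+\alpha+\sqrt{\gamma_-}$.

**Theorem 2.** The constants below depend only on the law of $\varepsilon$ and on $p$.

(a) If $E|\varepsilon|^{4+2p}<\infty$ for some $0<p\le1$, then $\delta_k\le C\rho_k^{\,p}$ for all $\omega,\alpha,\beta>0$ and $k\ge1$.

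(b) Suppose $E\varepsilon^8<\infty$ and $E\xi^3\neq0$, as holds for Gaussian $\varepsilon$. Then
$$C^{-1}\rho_k\le\delta_k\le C\rho_k\qquad\text{whenever }\gamma\le0\text{ and }\rho_k\le C^{-1}.$$

Letting $k\to\infty$ in (a) gives a rate in the inverse gamma limit theorem. If $E\varepsilon^6<\infty$ and $\mu<0$, the stationary law of $\sigma^2$ is within Kolmogorov distance $C(\alpha+\sqrt{\gamma_-})$ of the law of $2\omega/(cs^2\Gamma_\kappa)$.

### 1.3 The phase diagram

Fix $\omega$ and $\sigma_0$, and consider any near-integrated sequence. We show in Section 4 that
$$s^2\sim\alpha^2E\xi^2,\qquad \mu=\log(1+\gamma)-(\tfrac12+o(1))s^2. \tag{3}$$
Let $M_k=\sigma_0^2e^{\mu k}+\omega\sum_{j=0}^{k-1}e^{\mu j}$.

**Theorem 3.** Assume only $E\varepsilon^4<\infty$. Let $k=\lfloor nt\rfloor$ with $0<t\le1$. In each row below, the finite-dimensional distributions of the statistic converge to those of the limit. Here $b\in\mathbb R$ and $a,\kappa\in(0,\infty)$, and "i.i.d." refers to distinct values of $t$.

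| | Regime | Statistic | Limit |
|---|---|---|---|
| 1 | $n\mu\to-\infty$, $s^2/\mu\to0$ | $s^{-1}\sqrt{-2\mu}\,\log(\sigma_k^2/M_k)$ | i.i.d. $N(0,1)$ |
| 2 | $n\mu\to b$, $ns^2\to0$ | $(s\sqrt n)^{-1}\log(\sigma_k^2/M_k)$ | $\int_0^t\frac{1-e^{-br}}{1-e^{-bt}}\,dW_r$ |
| 3 | $n\mu\to\infty$, $\sqrt n\mu/s\to\infty$ | $(s\sqrt n)^{-1}\log(\sigma_k^2/M_k)$ | $W_t$ |
| 4 | $n\mu\to b$, $ns^2\to a$ | $\sigma_k^2/(n\omega)$ | $\int_0^te^{\sqrt a(W_t-W_r)+b(t-r)}dr$ |
| 5 | $ns^2\to\infty$, $-2\mu/s^2\to\kappa$ | $s^2\sigma_k^2/\omega$ | i.i.d. $2/\Gamma_\kappa$ |
| 6 | $\mu/s^2\to0$, $\sqrt n\mu/s\to-\infty$ | $-2\mu s^{-2}\log(s^2\sigma_k^2)$ | i.i.d. $\mathrm{Exp}(1)$ |
| 7 | $ns^2\to\infty$, $\sqrt n\mu/s\to b$ | $(s\sqrt n)^{-1}\log(s^2\sigma_k^2)$ | $\max_{r\le t}\,(W_t-W_r+b(t-r))$ |

In row 2 the kernel is $r/t$ if $b=0$. The convergence holds jointly with the innovations $\varepsilon_{\lfloor nt\rfloor}$, which become i.i.d. and independent of the limit. Every near-integrated sequence has a subsequence that lies in one of the seven regimes.

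**Corollary 4.** For a near-integrated sequence with $E\varepsilon^4<\infty$, the following are equivalent.

1. $\alpha^2=o(n^{-1}+\gamma_-)$.
2. $\sigma_n^2/d_n\to1$ in probability for some constants $d_n$.
3. Some affine normalization of $\sigma_n^2$ converges in law to $N(0,1)$.

In that case $M_k$ may be replaced by $E\sigma_k^2$ in Theorem 3. Moreover, at distinct times $k=\lfloor nt\rfloor$ the variables $y_k/\sqrt{E\sigma_k^2}$ converge to independent copies of $\varepsilon$.

The three cases of [1] are proper parts of rows 1, 2 and 3, and Corollary 4 replaces their rate conditions by one necessary and sufficient condition. In general the behaviour is governed by $\mu$ and $s$, and the sign of $\gamma$ does not determine it. Row 4 is Nelson's limit, and rows 5–7 have the stationary or fixed-noise antecedents listed above. I do not claim that the rate in Theorem 2 is the exact order when $\gamma>0$.

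The proof of Theorem 1 uses Lindeberg's replacement method and the induction of Bergström and Bolthausen [4]. The diffusion has no mixing rate that is uniform in the parameters, and it may be transient. Lemma 6 is what makes the replacement errors summable over all times.

## 2. Estimates for the diffusion

In Sections 2 and 3, $C$ denotes absolute constants. Define
$$P_tf(v)=Ef(A_tv+I_t),\qquad K_tf(v)=Ef(A_tv),\qquad S_af(v)=f(v+a).$$
For $n\ge1$ put
$$\|f\|_n=\int_0^\infty v^{n-1}|f^{(n)}(v)|\,dv .$$
Thus $\|f\|_1$ is the total variation of $f$. With $\tilde f(x)=f(e^x)$, the sums $\sum_{i=1}^n\|f\|_i$ and $\sum_{i=1}^n\|\tilde f^{(i)}\|_{L^1}$ are comparable for each fixed $n$.

A substitution shows that composition with $v\mapsto Av+I$, where $A>0$ and $I\ge0$, does not increase $\|\cdot\|_n$. Hence $P_t$, $K_t$ and $S_a$ ($a\ge0$) are contractions for each $\|\cdot\|_n$.

Let $\mathcal C$ be the class of bounded smooth $f$ on $[0,\infty)$ such that $(1+v)^nf^{(n)}(v)$ is bounded and $\|f\|_n<\infty$ for all $n\geq1$. The three operators preserve $\mathcal C$.

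Since $|I_1/c-1|\le\exp(2s\max_{r\le1}|W_r|)-1$, we have
$$E|I_1/c-1|^4\le Cs^4\qquad(s\le1). \tag{4}$$

**Lemma 5 (smoothing).** For $f\in\mathcal C$, $n\ge1$ and $t>0$,
$$\|P_tf\|_{n+1}\le\Bigl(\frac2{s\sqrt t}+n\Bigr)\|f\|_n .$$

*Proof.* We derive a formula of Bismut–Elworthy–Li type [6]. Fix $v>0$. The process
$$\mathcal M^n_r=A_r^n(P_{t-r}f)^{(n)}(V_r)=E[A_t^nf^{(n)}(V_t)\mid\mathcal F_r]$$
is a square-integrable martingale in the Brownian filtration. By Itô's formula,
$$d\mathcal M_r^n=s\bigl[n\mathcal M_r^n+(V_r/A_r)\mathcal M_r^{n+1}\bigr]dW_r .$$
Let $J_r=vA_r/V_r=v/(v+\int_0^rA_u^{-1}du)$. The Itô isometry and the martingale property give
$$E\Bigl[\mathcal M_t^n\int_0^tJ\,dW\Bigr]=ns\,E\Bigl[\mathcal M^n_t\int_0^tJ\,dr\Bigr]+stv\,(P_tf)^{(n+1)}(v).$$

The process $J$ is positive and decreases from 1. Integration by parts therefore gives
$$\Bigl|\int_0^tJ\,dW\Bigr|\le W^*:=\max_{r\le t}|W_r|,$$
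a bound that does not depend on $v$. Hence
$$v|(P_tf)^{(n+1)}(v)|\le E\Bigl[\Bigl(\frac{W^*}{st}+n\Bigr)A_t^n\,|f^{(n)}(A_tv+I_t)|\Bigr].$$
Multiply by $v^{n-1}$, integrate in $v$, and use $EW^*\le2\sqrt t$. ∎

**Lemma 6 (shifts are summable in time).** For $f\in\mathcal C$, $n\ge1$ and $0\le a<a'$,
$$\sum_{t=0}^\infty\|(S_{a'}-S_a)P_tf\|_n\le\frac{2(a'-a)}{\min(a',c)}\,\|f\|_{n+1}.$$

*Proof.* The $n$th derivative of $(S_{a'}-S_a)P_tf$ at $v$ is
$$\int_a^{a'}E\bigl[A_t^{n+1}f^{(n+1)}(A_t(v+x)+I_t)\bigr]dx .$$
In the integral defining the seminorm, substitute $y=A_t(v+x)+I_t$ and use $A_tv\le y$. This gives
$$\|(S_{a'}-S_a)P_tf\|_n\le\int_0^\infty y^{n-1}|f^{(n+1)}(y)|\;E\int_a^{a'}A_t\mathbf 1\{A_tx+I_t\le y\}\,dx\;dy .$$
Summed over $t$, the expectation equals $\Psi(a')-\Psi(a)$, where
$$\Psi(x)=\sum_{t=0}^\infty E\bigl[\min(y,A_tx+I_t)-\min(y,I_t)\bigr].$$
The function $\Psi$ is concave and nondecreasing, and $\Psi(0)=0$.

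Let $I'$ be an independent copy of $I_1$. By the Markov property, $A_tI'+I_t$ has the law of $I_{t+1}$. The series for $E\Psi(I')$ therefore telescopes, and $E\Psi(I')\le y$.

By Jensen's inequality, $I_1/c$ is at least the exponential of a centred normal variable. So $P(I'\ge c)\ge\frac12$, and $\Psi(c)\le2y$. By concavity $\Psi$ is finite everywhere, and
$$\Psi(a')-\Psi(a)\le(a'-a)\frac{\Psi(a')}{a'}\le\frac{2y(a'-a)}{\min(a',c)} .$$
Inserting this bound proves the lemma. ∎

**Lemma 7 (regularity of the law).** Let $4\le\tau\le\min(s^{-2},1/\mu_-)$, $m\ge\tau/4$ and $v\ge0$. Then:

(i) $\log V_m$ has a density bounded by $C/(s\sqrt\tau)$;

(ii) $V_m$ has a density bounded by $C/(cs\tau^{3/2})$;

(iii) $|E\psi^{(n)}(\log V_m)|\le C(s\sqrt\tau)^{-n}\sup|\psi|$ for $n\le3$ and all bounded smooth $\psi$ with bounded derivatives.

*Proof.* By the Markov property we may take $m=u:=\tau/4$. By time reversal, $V_u$ has the law of $\int_{[0,u]}e^{sW_r}\nu(dr)$. Here $\nu$ is $e^{\mu r}dr$ plus an atom of mass $ve^{\mu u}$ at $u$. Since $u\ge1$ and $\mu u\ge-1$,
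$$\nu([u/2,u])\ge\tfrac13\nu([0,u]),\qquad \nu([0,u])\ge cu/e .$$

Write $W_r=W^\circ_r+rG/\sqrt u$, where $W^\circ$ is a Brownian bridge independent of $G$. Put $\eta=s\sqrt u\le1$ and $H=\exp(s\max|W^\circ|)$. Each moment of $H$ is bounded by an absolute constant. Now $\log V_u$ has the law of $F(G)$, where
$$F(g)=\log\int e^{sW_r^\circ+\eta gr/u}\,\nu(dr).$$

The derivative $F^{(j)}(g)$ is $\eta^j$ times the $j$th cumulant of $r/u\in[0,1]$ under the tilted probability measure. So $q=F'/\eta$ and its first three derivatives are bounded. The two bounds on $\nu$ give
$$1/q(g)\le6H^2e^{2|g|},\qquad e^{-F(g)}\le eHe^{|g|}/(cu).$$

Let $\varphi$ be the standard normal density. Given $W^\circ$, the densities of $F(G)$ and $e^{F(G)}$ take the values $\varphi/F'$ and $\varphi e^{-F}/F'$. This proves (i) and (ii).

For (iii), use Gaussian integration by parts in the form
$$E[\psi'(F(G))w(G)]=\eta^{-1}E\bigl[\psi(F(G))\bigl(G\,w(G)/q(G)-(w/q)'(G)\bigr)\bigr].$$
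Apply it $n$ times, starting from $w=1$. The final weight is a polynomial in $G$, $1/q$ and derivatives of $q$, so its absolute value has bounded expectation. ∎

## 3. Proof of Theorem 1

### 3.1 The one-step error

Put $\lambda(u)=u^{-1}E[Z^2\min(1,|Z|/\sqrt u)]$. Both $\lambda$ and $\Lambda$ are decreasing. For $u\ge1$,
$$u^{-3/2}\le3\lambda(u),\qquad u\lambda(u)\le2\Lambda(u),\qquad \sum_{j\ge0}\lambda(u+j)\le6\Lambda(u). \tag{5}$$
The first inequality follows from $E[Z^2;|Z|>\frac12]\ge\frac34$, and the second from $\min(1,x)\le2\log(1+x)$. For the third, compare the sum with an integral and use $\int_0^x\min(1,y)\,dy/y\le2\log(1+x)$. By concavity of the logarithm,
$$\Lambda(u')\le\sqrt{u/u'}\,\Lambda(u)\qquad(0<u'\le u). \tag{6}$$

Let $Qf(v)=Ef(e^{\mu+sZ}v+c)$ be the transition operator of $Y$. Then $Q-P_1=D+R$, where $D=\Delta S_c$ and
$$\Delta g(v)=E[g(e^{\mu+sZ}v)-g(e^{\mu+sG}v)],\qquad Rf(v)=E[f(A_1v+c)-f(A_1v+I_1)].$$

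In both $L^1(\mathbb R)$ and $L^\infty(\mathbb R)$,
$$\|\psi(\cdot+y)-\psi-y\psi'-\tfrac12y^2\psi''\|\le\min\bigl(y^2\|\psi''\|,\ |y|^3\|\psi'''\|\bigr). \tag{7}$$
The first two moments of $Z$ and $G$ agree. Applying (7) in $L^1$ to $\psi=\tilde g'$, and using (5) for the Gaussian remainder, we obtain for $u\ge1$:
$$\|\tilde g^{(n)}\|_{L^1}\le B(s\sqrt u)^{1-n}\ \text{ for }n=3,4\quad\Longrightarrow\quad\|\Delta g\|_1\le CB\lambda(u). \tag{8}$$

Now suppose $1\le\theta\le s^{-2}$, and let $\ell=\lceil s^{-2}\rceil$. For $z\in\mathbb R$ define the smoothed indicator
$$h(v)=P(\log v+s\sqrt\theta\,G\le z),\qquad h_t=P_th .$$
Each $h_t$ lies in $\mathcal C$, takes values in $[0,1]$ and decreases to 0. We have
$$\|h_t\|_n\le C\bigl(s\sqrt{t+\theta}\bigr)^{1-n}\qquad(0\le t\le\ell,\ 1\le n\le5). \tag{9}$$
For $t=0$ this is a direct computation, and it extends to $t\le\theta$ by contraction. For $t>\theta$, start from $\|h\|_1=1$ and apply Lemma 5 over $n-1$ equal time steps.

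**Lemma 8.** For every integer $0\le t_0\le\ell$,
$$\sum_{t=t_0}^\infty\|(Q-P_1)h_t\|_1\le C\Lambda(t_0+\theta).$$

*Proof.* We bound three sums.

*The operator $R$.* Condition on $(A_1,I_1)$ in the definition of $R$, and apply Lemma 6 with $\{a,a'\}=\{c,I_1\}$. By (4), (9) and (5),
$$\sum_{t\ge t_0}\|Rh_t\|_1\le2E|I_1/c-1|\,\|h_{t_0}\|_2\le C(t_0+\theta)^{-1/2}\le C\Lambda(t_0+\theta).$$

*The operator $D$ for $t<\ell$.* By (8) and (9), $\|Dh_t\|_1\le C\lambda(t+\theta)$. By (5), the sum over $t_0\le t<\ell$ is at most $C\Lambda(t_0+\theta)$.

*The operator $D$ for $t\ge\ell$.* Let $N(g)=\sum_{n=1}^4\|g\|_n$. In the variable $\log v$, the operator $K_j$ is convolution with a normal law of variance $s^2j$. So
$$\|(\widetilde{K_jg})^{(n)}\|_{L^1}\le CN(g)(1+s^2j)^{(1-n)/2}\qquad(1\le n\le4).$$
Since $1\le s^2\ell\le2$, (8) gives
$$\|\Delta K_jg\|_1\le CN(g)\lambda(\ell+j)\qquad(j\ge0). \tag{10}$$

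Put $f=h_\ell$. By (9), $\|f\|_n\le C$ for $n\le5$. Define
$$U_i=(P_1-K_1)P_if,\qquad U_i^*=(S_c-S_0)P_if .$$
We have $U_i(v)=E[((S_{I_1}-S_0)P_if)(A_1v)]$. Lemma 6 and (4) therefore show that
$$\sum_{i\ge0}\bigl(N(U_i)+N(U_i^*)\bigr)\le C\,E\max(1,I_1/c)\le C .$$
By telescoping,
$$S_ch_{\ell+j}=K_jf+\sum_{i<j}K_{j-1-i}U_i+U_j^* .$$
Apply $\Delta$, use (10) on each term, and sum over $j$. This gives
$$\sum_{t\ge\ell}\|Dh_t\|_1\le C\sum_{j\ge0}\lambda(\ell+j)\le C\Lambda(\ell)\le C\Lambda(t_0+\theta).$$
The last step uses $t_0+\theta\le2\ell$ and (6). ∎

### 3.2 The induction

We use a standard smoothing inequality for the Kolmogorov distance $d_K$. If $X'$ has a density bounded by $B$, and $G$ is independent of $X$ and $X'$, then
$$d_K(X,X')\le2\,d_K(X+\eta G,X'+\eta G)+8B\eta. \tag{11}$$
To see this, let $d<d_K(X,X')$. By monotonicity, the difference of the two distribution functions, or its negative, is at least $d-4B\eta$ on some interval of length $4\eta$. Evaluate the smoothed difference at the midpoint of that interval and use $P(|G|\le2)>0.95$.

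We prove $\delta_k\le C_*\Lambda(\tau_k)$ by strong induction on $k$. Absolute constants $C_*\ge L\ge12$ are chosen below. Write $\tau=\tau_k$.

If $\Lambda(\tau)\ge1/L$ there is nothing to prove. Otherwise $\tau\ge4$, because $\Lambda(4)\ge1/12$ by (5). Set
$$\theta=L^2\Lambda(\tau)^2\tau .$$
By (5) and (6), $1\le\theta\le\tau$ and $\Lambda(\theta)\le1/L$.

Let $e_t=(Q-P_1)h_t$. Telescoping gives
$$Q^kh-P_kh=\sum_{t=0}^{k-1}Q^{k-1-t}e_t. \tag{12}$$
Since $e_t$ vanishes at infinity, $\sup|e_t|\le\|e_t\|_1$. By Lemma 8, the terms of (12) with $t\ge\tau/2$ contribute at most $C\Lambda(\tau)$.

For $t<\tau/2$ put $m=k-1-t$, so that $k/4\le m<k$. Integration by parts gives
$$|Q^me_t-P_me_t|\le\delta_m\|e_t\|_1 .$$
By Lemma 8, these differences sum to at most $C\Lambda(\theta)\max_{k/4\le m<k}\delta_m$.

It remains to bound $P_me_t=P_mDh_t+P_mRh_t$. Let $\chi(y)=Eh_t(e^yV_m+c)$. By Lemma 7(iii), $|\chi^{(n)}|\le C(s\sqrt\tau)^{-n}$ for $n=2,3$. Hence (7) gives
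$$|P_mDh_t(v)|=|E\chi(\mu+sZ)-E\chi(\mu+sG)|\le C\lambda(\tau).$$
Since $\|h_t\|_1\le1$, Lemma 7(ii) gives $E|h_t'(aV_m+x)|\le C/(acs\tau^{3/2})$ for all $a,x>0$. Using (4) and $\mu\ge-1$, we get
$$|P_mRh_t(v)|\le\frac{C}{s\tau^{3/2}}\,E\frac{|I_1/c-1|}{A_1}\le C\tau^{-3/2}\le C\lambda(\tau).$$
So the terms $P_me_t$ with $t<\tau/2$ sum to at most $C\tau\lambda(\tau)\le C\Lambda(\tau)$.

All these bounds are uniform in $v$ and $z$. Apply (11) to $\log Y_k$ and $\log V_k$ with $\eta=s\sqrt\theta$, and use Lemma 7(i). For an absolute constant $C_1$ that does not depend on $L$ or $C_*$,
$$\delta_k\le C_1\Bigl[\sqrt{\theta/\tau}+\Lambda(\tau)+\Lambda(\theta)\max_{k/4\le m<k}\delta_m\Bigr].$$
For these $m$ we have $\tau_m\ge\tau/4$. So $\delta_m\le2C_*\Lambda(\tau)$ by the induction hypothesis and (6). Therefore
$$\delta_k\le\bigl[C_1(L+1)+2C_1C_*/L\bigr]\Lambda(\tau).$$
The choice $L=\max(12,4C_1)$ and $C_*=\max(L,2C_1(L+1))$ closes the induction.

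To prove (2), consider the process that follows $Y$ up to time $k_j$ and follows $V$ afterwards. The function
$$v\mapsto\mathbf 1\{v\le z_j\}\,P_v(V_{k_i-k_j}\le z_i\text{ for all }i>j)$$
is nonincreasing with values in $[0,1]$. Conditioning at time $k_{j-1}$ shows that passing from $j-1$ to $j$ changes the probability in (2) by at most $\delta_{k_j-k_{j-1}}$. Summing over $j$ completes the proof. ∎

## 4. Proof of Theorem 2

### 4.1 The upper bound

We may assume $\alpha\le1$ and $\beta\ge\frac12$, since otherwise $\rho_k\ge\frac14$. Put $\bar\alpha=\alpha/(\alpha+\beta)\le\min(2\alpha,\frac23)$. Then
$$\beta+\alpha\varepsilon^2=(1+\gamma)(1+\bar\alpha\xi).$$
The variables $\bar\alpha^{-1}\log(1+\bar\alpha\xi)$, read as $\xi$ at $\bar\alpha=0$, are nondegenerate and bounded in absolute value by $3|\xi|$. Their variance is thus continuous and positive on $0\le\bar\alpha\le\frac23$. Also $|\log(1+x)-x|\le Cx^2$ for $x\ge-\frac23$. Therefore
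$$s\asymp\bar\alpha,\qquad |Z|\le C(1+|\xi|),\qquad \mu=\log(1+\gamma)+O(\bar\alpha^2). \tag{13}$$
When $\alpha,\gamma\to0$, dominated convergence gives (3) and $Z\to\xi/\sqrt{E\xi^2}$.

By (13), $\tau_k^{-1/2}\le C\rho_k$. Part (a) now follows from Theorem 1 and $\log(1+x)\le x^p/p$.

### 4.2 The lower bound

Suppose the lower bound in (b) fails. Then there is a sequence of models and times with $\gamma\le0$, $\rho_k\to0$ and $\delta_k/\rho_k\to0$. Along it, $EZ^4$ is bounded and $EZ^3$ has a nonzero limit. Put $m=-\mu$ and $\Sigma_k=Z_1+\dots+Z_k$. By (3), $m\asymp\alpha^2+|\gamma|$, and $w=s/\sqrt m$ is bounded.

**Step 1: the term $k^{-1/2}$.** Letting $v\to\infty$ in the definition of $\delta_k$ gives, for every Schwartz function $\psi$,
$$|E\psi(\Sigma_k/\sqrt k)-E\psi(G)|\le\delta_k\|\psi'\|_{L^1}.$$
Uniformly for $t$ in compact sets,
$$Ee^{it\Sigma_k/\sqrt k}=e^{-t^2/2}\Bigl(1+\frac{(it)^3EZ^3}{6\sqrt k}\Bigr)+O(1/k).$$
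Choose $\psi$ with compactly supported Fourier transform and $E\psi'''(G)\ne0$. Fourier inversion gives $\delta_k\ge k^{-1/2}/C$ eventually. Since $\delta_k=o(\rho_k)$, it follows that $km\to\infty$ and $\rho_k\asymp\sqrt m$.

**Step 2: a test function.** Let $\pi$ be the stationary law of the diffusion, and let $V$ have law $\pi$. Then $mV$ has the law of $\kappa/\Gamma_\kappa$ with $\kappa=2/w^2$. So $E(mV)^{-2}$ is bounded. Along a subsequence, $w^{-1}\log(mV)$ converges in law to some $X$, which is normal if $w\to0$.

Choose $\psi\in C_c^\infty(\mathbb R)$ with $E\psi'''(X)\ne0$, and set $f(v)=\psi(w^{-1}\log(mv))$. On the support of $f$ we have $mv\asymp1$ and $|mv-1|\le Cw$. For $1\le n\le4$,
$$|f^{(n)}|\le C(m/w)^n,\qquad v^n|f^{(n)}|\le Cw^{-n},\qquad \|f\|_n\le Cw^{1-n}.$$
Put $F=Q^kf$. Since $\pi P_t=\pi$,
$$\pi(Q^k-P_k)(Qf-f)=\pi(D+R)F-\pi(D+R)f. \tag{14}$$
We estimate the three terms of (14) in turn.

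**Step 3: the left side is $O(m\delta_k)$.** It suffices to show $\|Qf-f\|_1\le Cm$. Let $g(v)=f(e^\mu v+c)$, so that $Qf(v)=Eg(e^{sZ}v)$. Taylor's formula gives
$$\|Qf-g\|_1\le s^2\|\tilde g'''\|_{L^1}\le Cs^2w^{-2}=Cm .$$
The map $v\mapsto e^\mu v+c$ is the time-one map of the affine flow $\dot v=1-mv$. Hence
$$\|g-f\|_1\le\|(1-mv)f'\|_1\le m\|f\|_1+Cwm\|f\|_2\le Cm .$$

**Step 4: $|\pi(D+R)f|\asymp m^{3/2}$.** By Taylor's formula,
$$Df(v)=\tfrac16m^{3/2}EZ^3\;w^3\tilde g'''(\log v)+O(m^2).$$
In the variable $x=w^{-1}\log(mv)$, the function $g$ equals
$$\psi\bigl(w^{-1}\log(1+e^{-m}(e^{wx}-1))\bigr).$$
The inner map tends to the identity in $C^3$ on compact sets. So $w^3\tilde g'''$, which is uniformly bounded, converges locally uniformly to $\psi'''(x)$. Therefore
$$\pi Df=\tfrac16m^{3/2}\bigl(EZ^3\,E\psi'''(X)+o(1)\bigr).$$
Next, by (4),
$$Rf(v)=-E[(I_1-c)f'(A_1v+c)]+O(m^3).$$
Replacing $A_1$ by $e^\mu$ changes the value of $f'$ by at most $Cs|W_1|m/w^2$. Also $E(I_1-c)=O(s^2)$. It follows that $Rf=O(m^2)$ uniformly in $v$.

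**Step 5: $\pi(D+R)F=o(m^{3/2})$.** Let $\Pi=e^{k\mu+s\Sigma_k}$. It tends to 0 in probability, because $km\to\infty$ and $w$ is bounded. Put $\chi(v)=E\min(1,m\Pi v)$. Then $\chi$ increases, $\chi(v)/v$ decreases, and $\chi(v)\to0$ when $mv$ stays bounded.

We have $\partial Y_k/\partial v=\Pi$ and $\Pi v\le Y_k$. Since $mY_k\asymp1$ when $Y_k$ is in the support of $f$,
$$v^n|F^{(n)}(v)|\le Cw^{-n}\chi(v)\qquad(1\le n\le3).$$
Consequently,
$$|DF(v)|\le Cm^{3/2}\sum_{\zeta\in\{Z,G\}}E\bigl[|\zeta|^3\chi(e^{s|\zeta|}v+c)\bigr],$$
$$|RF(v)|\le Cm^{3/2}E\Bigl[\frac{|I_1-c|}{sA_1}\,\frac{\chi(A_1v)}{mv}\Bigr].$$
Integrate against $\pi$. The factors $\chi(\cdot)$ are at most 1 and tend to 0 in probability. The remaining factors are bounded in $L^{4/3}$. Hölder's inequality proves the claim.

Steps 3–5 and (14) give $\delta_k\ge\sqrt m/C$. This contradicts $\delta_k=o(\rho_k)$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

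Fix $0<t_1<\dots<t_d\le1$ and let $k$ range over $k_j=\lfloor nt_j\rfloor$. Put $k_0=0$. Note that $\mu,s\to0$ and $c\to1$.

### 5.1 The list is exhaustive

Pass to a subsequence along which $ns^2$, $n\mu$, $\mu/s^2$ and $\sqrt n\mu/s$ converge in $[-\infty,\infty]$.

If $\lim ns^2<\infty$, we are in row 1, in row 2 or 4, or in row 3, according as $\lim n\mu$ is $-\infty$, finite or $+\infty$.

If $ns^2\to\infty$, consider $\lim\sqrt n\mu/s$. The value $+\infty$ gives row 3, and a finite value gives row 7. The value $-\infty$ gives row 1, 5 or 6, according as $\lim\mu/s^2$ is $-\infty$, finite and negative, or zero.

### 5.2 Rows 1–3

Iterating the recursion gives
$$\frac{\sigma_k^2}{M_k}=\sum_{j=0}^kq_je^{s(\Sigma_k-\Sigma_j)},\qquad q_0=\frac{\sigma_0^2e^{\mu k}}{M_k},\quad q_j=\frac{\omega e^{\mu(k-j)}}{M_k}\quad(j\geq1).$$
The weights $q_j$ sum to 1. For any $T>0$, put $H=\sup_{j\ge0}(|\Sigma_j|/\sqrt T-j/T)$. The Hájek–Rényi inequality gives
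$$P(H>x)\le\sum_{j\ge1}\frac1{T(x+j/T)^2}\le\frac1x .$$
Thus
$$|\Sigma_j|\le\sqrt T\,(H+j/T)\ \text{ for all }j,\qquad H=O_P(1). \tag{15}$$
The same holds for the reversed sums $\Sigma_k-\Sigma_{k-j}$. By (13), the variables $Z^2$ are uniformly integrable, which gives Lindeberg's condition below.

**Rows 1 and 2.** Take $T=1/|\mu|$ in row 1 and $T=n$ in row 2. Then $T\to\infty$, $s^2T\to0$ and $q_{k-j}\le CT^{-1}e^{-j/T}$. Use $|e^x-1-x|\le x^2e^{|x|}$ and the reversed form of (15). This gives
$$\frac{\sigma_k^2}{M_k}-1=s\sum_{i=1}^kp_{k,i}Z_i+O_P(s^2T),\qquad p_{k,i}=\sum_{j<i}q_j=e^{\mu(k-i+1)}\frac{M_{i-1}}{M_k}.$$
The remainder is $o_P(s\sqrt T)$.

In row 1, $p_{k,i}\le Ce^{-(k-i)/T}$, and $p_{k,i}\sim e^{-(k-i)/T}$ uniformly for $i\ge k/2$. So $\sum_ip_{k,i}^2\sim T/2$, and the cross sums for distinct times are $o(T)$.

In row 2, $p_{k,\lceil nr\rceil}\to(1-e^{-br})/(1-e^{-bt})$ boundedly for $0<r<t$.

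Lindeberg's theorem and the Cramér–Wold device prove both rows.

**Row 3.** Here $q_j\le C\mu e^{-\mu j}$. Take $T=\max(1/\mu,4s^2/\mu^2)$, so that $T=o(n)$ and $s/\sqrt T\le\mu/2$. By Jensen's inequality and (15),
$$\Bigl|\log\frac{\sigma_k^2}{M_k}-s\Sigma_k\Bigr|\le\log\sum_jq_je^{s|\Sigma_j|}\le s\sqrt T\,H+\frac{Cs}{\mu\sqrt T}=o_P(s\sqrt n).$$
Lindeberg's theorem for $\Sigma_k$ proves row 3.

### 5.3 Rows 4–7

In these rows $|\mu|=O(s^2)$ and $1/n=O(s^2)$. By Theorem 1 and (6), the right side of (2) is $O(\Lambda(s^{-2}))$.

We have $s|Z|\le C\log(1+\bar\alpha(1+|\xi|))$, and $\log^3(1+y)\le Cy^2\min(1,y)$ for $y\geq0$. Hence, using only $E\xi^2<\infty$,
$$\Lambda(s^{-2})\le s^{-2}E|sZ|^3\le CE\bigl[(1+|\xi|)^2\min(1,\bar\alpha(1+|\xi|))\bigr]\to0 .$$
We may therefore replace $\sigma_k^2$ by $\omega V_k/c$, where $v=c\sigma_0^2/\omega$ is bounded.

**Row 4** follows from Brownian scaling in the formula for $V_t$.

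**Row 7.** Put $L=s\sqrt n\to\infty$ and $B_t=W_t+(\sqrt n\mu/s)t$. By scaling, the process $s^2V_{nt}$ has the law of
$$s^2ve^{LB_t}+L^2\int_0^te^{L(B_t-B_r)}dr .$$
The paths of $B$ converge uniformly to those of $W_t+bt$. By Laplace's method, $L^{-1}$ times the logarithm of this expression converges almost surely to the stated maximum, locally uniformly in $t\in(0,1]$.

**Rows 5 and 6.** Here $\kappa_n=-2\mu/s^2$ is positive and bounded, and $n\mu^2/s^2\to\infty$. Let $V^*$ be the stationary solution driven by the same $W$. Then $s^2V_t^*$ has the law of $2/\Gamma_{\kappa_n}$. The variables $\kappa_n\log(2/\Gamma_{\kappa_n})$ are tight, and they converge in law to $\mathrm{Exp}(1)$ if $\kappa_n\to0$.

Write
$$V^*_{k_j}=A^{(j)}V^*_{k_{j-1}}+I^{(j)},\qquad A^{(j)}=A_{k_j}/A_{k_{j-1}}.$$
The $I^{(j)}$ depend on disjoint increments of $W$, so they are independent. Since $n\mu^2/s^2\to\infty$, we have $\kappa_n\log A^{(j)}\to-\infty$ in probability. Together with tightness and the boundedness of $\kappa_n$, this gives
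$$\frac{A^{(j)}V^*_{k_{j-1}}}{V^*_{k_j}}\to0,\qquad\frac{|V_{k_j}-V^*_{k_j}|}{V^*_{k_j}}=\frac{A_{k_j}|v-V_0^*|}{V^*_{k_j}}\to0$$
in probability. So the ratios between $V_{k_j}$, $V^*_{k_j}$ and $I^{(j)}$ tend to 1. The $V^*_{k_j}$ give the marginal limits, and the $I^{(j)}$ give independence.

### 5.4 Joint convergence with the innovations

The innovation $\varepsilon_{k_j}$ enters the volatilities only through $Z_{k_j+1}$. Replace these $d$ variables by 0. The modified volatilities are independent of $(\varepsilon_{k_1},\dots,\varepsilon_{k_d})$.

Each $\log\sigma_k^2$ changes by at most $s\sum_j|Z_{k_j+1}|=O_P(s)$. In every row this changes the statistic by $o_P(1)$. Theorem 3 is proved. ∎

### 5.5 Proof of Corollary 4

By (3), condition 1 is equivalent to $s^2=o(n^{-1}+\mu_-)$.

Suppose it holds. Every subsequence then has a further subsequence in row 1, in row 2, or in row 3 with $ns^2\to0$. Put $T=1/|\mu|$ in row 1 and $T=n$ otherwise. Then $\log(\sigma_k^2/M_k)$ is asymptotically normal on the scale $s\sqrt T\to0$. Moreover,
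$$\frac{E\sigma_k^2}{M_k}=\sum_jq_{k-j}\,e^{j(\log(1+\gamma)-\mu)}=1+O(s^2T)=1+o(s\sqrt T).$$
This proves condition 2 with $d_n=E\sigma_n^2$. It also proves condition 3: normalizing by the median and the interquartile range works along the whole sequence. The final assertions of the corollary follow from the same estimate and Section 5.4.

Suppose condition 1 fails. Then some subsequence lies in one of rows 4–7, or in row 3 with $ns^2\to a\in(0,\infty]$.

In rows 4 and 5, and in row 3 with $a<\infty$, a multiple of $\sigma_n^2$ has a nondegenerate limit supported on $(0,\infty)$. This excludes condition 2. By convergence of types it also excludes condition 3.

In the remaining cases, $\log\sigma_n^2$ has a continuous limit law on a scale that tends to infinity. So the quartiles $u_1\le u_2\le u_3$ of $\sigma_n^2$ satisfy $u_3/u_2\to\infty$, which excludes condition 2. It also gives $(u_3-u_2)/(u_2-u_1)\to\infty$, whereas this ratio would tend to 1 under condition 3. ∎
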